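\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp range for shock-free amplitude blowup in radial Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen showed that a radial self-similar 3-d Euler flow can become unbounded at a
single point and then continue without a shock, provided the similarity exponent
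$\lambda$ is close enough to $1$. We find the full range of this phenomenon for every
adiabatic index $\gamma>1$. In two dimensions it never occurs. In three dimensions it
occurs exactly when $1<\lambda\le\lambda_*(\gamma)$, where $\lambda_*$ is the unique
solution of a shooting problem and lies between $\frac{3\gamma+2}{2\gamma+3}$ and
$\frac{3\gamma}{2\gamma+1}$.

We prove that all these flows are unique, through and beyond collapse, among
admissible weak solutions without any symmetry. When the velocity at collapse is
non-zero we find the optimal regularity. Finally, in four dimensions and for large
$\gamma$, we construct a real analytic implosion which reflects no shock.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
An inviscid ideal gas in $\RR^n$, $n\ge2$, with density $\rho$, velocity $\bu$,
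pressure $p$ and adiabatic index $\gamma>1$, obeys the Euler system
\begin{align}
 \rho_t+\dv(\rho\bu)&=0,\label{mass}\\
 (\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p&=0,\label{mom}\\
 \big(\tfrac12\rho|\bu|^2+\tfrac{p}{\gamma-1}\big)_t
 +\dv\big[\big(\tfrac12\rho|\bu|^2+\tfrac{\gamma p}{\gamma-1}\big)\bu\big]&=0.
 \label{energy}
\end{align}
The sound speed is $c=\sqrt{\gamma p/\rho}$. A flow is isentropic if
$p=A\rho^\gamma$; the constant $A>0$ is fixed throughout. We study radial flows,
$\bu=u(t,r)\bx/r$ with $r=|\bx|$, which are self-similar:
\begin{equation}\label{ansatz}
 x=\frac{t}{r^\lambda},\qquad u(t,r)=\frac{r}{\lambda t}\,w(x),\qquad
 c(t,r)=\frac{r}{\lambda t}\,\sigma(x),\qquad \lambda>1.
\end{equation}

\begin{definition}\label{def}
A \emph{shock-free blowup flow} with exponent $\lambda$ is an isentropic flow of the
form \eqref{ansatz} such that, on $(\RR\times\RR^n)\setminus\{(0,0)\}$, the functions
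$\rho$ and $\bu$ are continuous, $\rho>0$, and \eqref{mass}--\eqref{energy} hold in the
sense of distributions.
\end{definition}

At the time of collapse such a flow satisfies
\begin{equation}\label{data}
 c(0,r)=c_0r^{1-\lambda},\qquad u(0,r)=Mc(0,r)
\end{equation}
for some $c_0>0$ and some signed Mach number $M$. Hence density, pressure and
temperature are unbounded at $t=0$, and so is the velocity if $M\ne0$. The gas is then
moving inward everywhere if $M<0$, and outward everywhere if $M>0$.

Self-similar implosions go back to Guderley \cite{gud}; see Lazarus \cite{laz} for a
detailed account. Guderley's converging shock and its reflection were constructed
rigorously by Jang, Liu and Schrecker \cite{jls1,jls2}. Implosions that are continuous
up to collapse were studied by Jenssen and Tsikkou \cite{jt}. Smooth ones were found by
Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs}; see also \cite{bcg,biasi}, and
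\cite{crs} for their instability. Smooth non-isentropic implosions were constructed in
\cite{csv}, and the ground state among them was continued past collapse, by an outgoing
shock, in \cite{ccsv}.

Among the continuations surveyed in \cite{ccsv}, the only one described as shock-free
is due to Jenssen \cite{j}. (A related phenomenon for $\lambda<1$ was observed
numerically in \cite{jj}.) He proved that shock-free blowup flows exist when $n=3$ and
$\lambda$ lies in some unspecified interval $(1,1+\varepsilon(\gamma))$. He also showed
that, under natural conditions at the center of motion, such flows have to be isentropic
\cite[Lemma 4.1]{j}. His work leaves open the actual range of $\lambda$. It asks whether
the phenomenon occurs for $n=2$ \cite[Remark 2.1]{j}, and whether the same implosion
could also be continued with a shock \cite[Section 8.2]{j}. We know of no later progress
on these three questions, and we answer them here.

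\subsection{Main results and outline}

\begin{theorem}\label{thm_range}
Let $\gamma>1$.
\begin{itemize}
\item[(i)] For $n=2$ there is no shock-free blowup flow, for any $\lambda>1$.
\item[(ii)] For $n=3$ there is a number $\lambda_*=\lambda_*(\gamma)$ with
\begin{equation}\label{bounds}
 \frac{3\gamma+2}{2\gamma+3}<\lambda_*<\frac{3\gamma}{2\gamma+1}
\end{equation}
such that shock-free blowup flows exist if and only if $1<\lambda\le\lambda_*$.
\item[(iii)] For $n=3$ and $1<\lambda\le\lambda_*$, the flow is determined by $c_0$,
which is arbitrary, and $M$. The values of $M$ that occur form an interval
$\mathcal M$, symmetric about $0$. It has non-empty interior if $\lambda<\lambda_*$,
and it equals $\{0\}$ if $\lambda=\lambda_*$. The flows are locally Lipschitz away from
$(0,0)$, have locally finite mass, momentum and energy, and are weak solutions on all
of $\RR\times\RR^3$.
\end{itemize}
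\end{theorem}

Like Guderley's exponent, $\lambda_*$ is a nonlinear eigenvalue.
Proposition \ref{threshold} characterizes it and gives bounds sharper than
\eqref{bounds}, for instance
\[1.131<\lambda_*(\tfrac53)<1.147,\qquad 1.089<\lambda_*(\tfrac75)<1.102 .\]

\begin{theorem}\label{thm_reg}
Let $n=3$ and $1<\lambda<\lambda_*$. Let $k=k(\gamma,\lambda)>1$ be given by
\eqref{k}, and let $j\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $M$ is interior to $\mathcal M$ and $j<k$, the flow is $C^j$ away from
$(0,0)$.
\item[(ii)] If $M\ne0$ and $j\ge k$, the flow is not $C^j$ away from $(0,0)$.
\item[(iii)] We always have $k<6$. For $\lambda$ near $\lambda_*$ we have $k>3$ for every
$\gamma$, and $k>5$ for all large $\gamma$.
\end{itemize}
\end{theorem}

An \emph{admissible weak solution} on $[t_0,T)\times\RR^3$ is a triple $(\rho,\bu,p)$
with the following properties. First, $\rho\ge0$, $p\ge A\rho^\gamma$, and $\bu$ is
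bounded for $|\bx|\ge R_0$, for some $R_0>0$. Second, the densities and fluxes in
\eqref{mass}--\eqref{energy} are locally integrable on $[t_0,T)\times\RR^3$. Third,
\eqref{mass}, \eqref{mom}, and \eqref{energy} with ``$\le$'' in place of ``$=$'', hold in
the sense of distributions, initial data included. The condition $p\ge A\rho^\gamma$ is
the minimum entropy principle \cite{tad}. It is preserved by admissible shocks of the
full system, and it holds with equality for the isentropic system.

\begin{theorem}\label{thm_uniq}
Let $n=3$ and $t_0\le0<T<\infty$. An admissible weak solution on
$[t_0,T)\times\RR^3$ whose initial data are those of a shock-free blowup flow coincides
with that flow almost everywhere.
\end{theorem}

The competing solution need not be radial, self-similar, or bounded near the center.
In particular, the second continuation considered in \cite[Section 8.2.2]{j} does not
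exist.

Our last result shows that smooth data do not by themselves force a reflected shock.

\begin{theorem}\label{thm_4d}
Let $n=4$. For every sufficiently large $\gamma$ there is a shock-free blowup flow,
with $\lambda$ near $\frac32$, which is real analytic on $\{t\le0\}\setminus\{(0,0)\}$
and is $C^3$ away from $(0,0)$.
\end{theorem}

Sections \ref{odes} and \ref{crit} set up the phase plane; much of this material is
classical \cite{laz,mrrs,j}. Section \ref{cont} describes all continuous flows that
start from the data \eqref{data}. By time reversal, a shock-free blowup flow amounts to
two such flows, with Mach numbers $M$ and $-M$. As in \cite{j}, the decisive trajectory
is the one with $M=0$. In Section \ref{range} we place it in a shooting problem on the
unit square. We show that the problem is monotone in $\lambda$ in the relevant part of
the square, and deduce Theorem \ref{thm_range}. Sections \ref{reg}--\ref{four} prove the
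other three theorems, and Section \ref{remarks} states what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Similarity variables and similarity ODEs}\label{odes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write
\[m=n-1,\qquad \mu=\lambda-1,\qquad \ell=\tfrac{2}{\gamma-1},\qquad a=\ell\mu,\qquad
Z=\sigma^2 .\]
In the notation of \cite{laz,j}, $w=-V$, $\sigma=-C$ and $a=-\kappa$. Set
\[D=(1-w)^2-Z,\qquad L=\lambda-(1+\tfrac n\ell)w,\qquad B=\ell Z-w(\lambda-w).\]

\subsection{The similarity ODEs}
For $C^1$ radial isentropic flows the Euler system is equivalent to
$(\partial_t+(u\pm c)\partial_r)(u\pm\ell c)=\mp muc/r$. With \eqref{ansatz} this becomes
\begin{equation}\label{riem}
 \lambda x\,(1-w\mp\sigma)\,(w\pm\ell\sigma)_x=-B\pm\ell\sigma L .
\end{equation}
It follows that
\begin{equation}\label{simode}
 \lambda xD\,w_x=G:=\ell ZL-(1-w)B,\qquad
 \lambda xD\,Z_x=F:=2Z\big[(1-w)L-\tfrac1\ell B\big].
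\end{equation}
Introduce the quadratic polynomials
\[f(w)=\mu w+(a-mw)(1-w),\qquad q(w)=(1-w)^2+\tfrac1\ell f(w).\]
Then
\begin{equation}\label{GF}
 G=w(1-w)(\lambda-w)-(nw-a)Z=fL-(nw-a)(Z-q),\qquad F=2Z(q-Z).
\end{equation}
A \emph{trajectory} is a trajectory of the autonomous system
\begin{equation}\label{auto}
 \dot w=G,\qquad \dot Z=F .
\end{equation}
For $x>0$, a solution of \eqref{simode} follows a trajectory forward where $D>0$ and
backward where $D<0$. By \eqref{GF},
\begin{equation}\label{onsonic}
 G=(1-w)f\quad\text{and}\quad \dot D=-2(1+\tfrac1\ell)(1-w)^2f\qquad\text{on }\{D=0\}.
\end{equation}

For $w<1$ we also use
\[v=\frac{w}{1-w},\qquad s=\frac{Z}{(1-w)^2},\qquad \tau=1-s,\qquad
\Lambda=\lambda+\mu v,\]
and
\[Q(v)=\frac{f(w)}{(1-w)^2}=\mu(1+v)(\ell+v)-mv .\]
After division by $1-w$, the field \eqref{auto} takes the form
\begin{equation}\label{vs}
 v'=\tau v\Lambda+sQ,\qquad
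 s'=2s\Big[\tau(1+\mu v)+\big(s+\tfrac1\ell\big)\frac{Q}{1+v}\Big].
\end{equation}
The \emph{supersonic region} is $\cS=\{\sigma>0,\ w+\sigma<1\}=\{v>-1,\ 0<s<1\}$.

\subsection{Continuous solutions and sonic points}
A \emph{forward flow} is defined as in Definition \ref{def}, but only for $t\ge0$.
Since we want non-existence results, we must first draw consequences from continuity
alone.

\begin{lemma}\label{weak}
Every forward flow has the following properties for $x>0$.
\begin{itemize}
\item[(a)] Where $D\ne0$, the pair $(w,Z)$ is $C^1$ and solves \eqref{simode}.
\item[(b)] Where $D=0$, we have $f(w)=0$.
\item[(c)] If $D$ vanishes on an open interval, then so does $L$.
\item[(d)] $Z\to\infty$ and $w\to a/n$ as $x\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t=1$. By self-similarity, \eqref{mass} reads
\begin{equation}\label{massint}
 \big(r^n\rho\,(1-w)\big)_r=(n-a)r^m\rho .
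\end{equation}
So $\rho(u-r/\lambda)$ is $C^1$ for $r>0$. In the same way, \eqref{mom} shows that
$\rho u(u-r/\lambda)+p$ is $C^1$. The Jacobian determinant of these two quantities with
respect to $(\rho,u)$ is $\rho r^2D/\lambda^2$. This proves (a).

On an interval where $D\equiv0$ we have $|u-r/\lambda|=c$. Then $\rho c$ is $C^1$, and
hence so are $\rho$ and $u$. Thus \eqref{riem} and \eqref{simode} hold there too, and
$f=0$ by \eqref{onsonic}.

Suppose that $D=0$ and $f\ne0$ at $x_0$. Where $D\neq0$ we have
$\lambda x(D^2)_x=2\dot D$, and by \eqref{onsonic} this has a fixed strict sign near $x_0$.
Therefore $D$ vanishes identically on one side of $x_0$, which contradicts the previous
paragraph. This proves (b). In case (c), part (b) shows that $w$ and $\sigma$ are
constant, so $B=L=0$ by \eqref{riem}.

Finally, $Z\to\infty$ because $c(1,0)>0$. Integrating \eqref{massint} from $r=0$, and
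using $\rho(1,0)>0$, gives $1-w\to(n-a)/n$ as $r\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical points of the similarity ODEs}\label{crit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We label critical points as in \cite{laz,j}. Standard facts about planar systems and
invariant manifolds can be found in \cite{hart}.

\subsection{The origin}\label{origin}
The origin $P_1$ is a source. For $U=w/\sigma$ we get from \eqref{GF}
\begin{equation}\label{U}
 \frac{dU}{d\sigma}=\frac{\ell^{-1}U^2\big(m(1-w)-\mu\big)+a-mw}{q(w)-\sigma^2},
 \qquad w=U\sigma .
\end{equation}
This equation is regular at $\sigma=0$, since $q(0)=\lambda$. Let $\Sigma_M$ be the
trajectory with $U(0)=M$, followed for as long as it stays in $\cS$. It depends
continuously on $M$ and on the parameters. For $M=0$,
\begin{equation}\label{vertical}
 w=\tfrac a\lambda Z+o(Z)\qquad\text{along $\Sigma_0$ near $P_1$.}
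\end{equation}
Since $G=aZ>0$ when $w=0$, trajectories never leave $\{w>0\}$.

A forward flow with data \eqref{data} starts along $\Sigma_M$, with
$\sigma/x\to\lambda c_0$ as $x\to0$. By \eqref{simode}, $d\log|x|/d\sigma-1/\sigma$ is
analytic at $\sigma=0$. So $(w,\sigma)$ extends analytically to small $x<0$. Time
reversal acts by $(x,w,\sigma)\mapsto(-x,w,-\sigma)$, and it maps this extension to
$\Sigma_{-M}$. We conclude:

\begin{lemma}\label{reversal}
Shock-free blowup flows with data $(c_0,M)$ correspond to pairs of forward flows with
data $(c_0,M)$ and $(c_0,-M)$, the second one reversed in time. They are analytic near
$\{t=0,\ r>0\}$.
\end{lemma}

\subsection{Critical points with $Z>0$}
By \eqref{GF}, these are given by $Z=q(w)$ and $fL=0$. The zero of $L$ gives the point
$P_5$, with
\[w_5=\frac{\lambda\ell}{\ell+n},\qquad \sigma_5=\frac{\lambda\sqrt n}{\ell+n},\]
at which $B=0$ as well. The zeros of $f$ give critical points on $\{D=0\}$.

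The roots of $Q$ have product $\ell$. They are positive exactly when
$\mu\le m/(1+\sqrt\ell)^2$. In that case we call them $z$ and $\ell/z$, with
$z\le\sqrt\ell$, and we call the corresponding critical points $P_9$ and $P_7$. We put
\begin{equation}\label{z}
 \zeta=\frac z\ell,\qquad b=\frac{z}{1+z},\qquad \nu=\frac{m}{(1+z)(1+\zeta)}.
\end{equation}
Then $w=b$ at $P_9$, and
\begin{equation}\label{muz}
 \mu=\nu\zeta,\qquad a=\nu z,\qquad Q=\nu(z-v)(1-\zeta v),\qquad mb-a=\mu z .
\end{equation}
For fixed $\gamma$, the exponent $\lambda$ is a strictly increasing function of
$z\in(0,\sqrt\ell\,]$.

At a positive root $v$ of $Q$, the linearization of \eqref{vs} in the variables
$(v,\tau)$ is
\begin{equation}\label{J}
 J=\begin{pmatrix} Q_v& v\Lambda\\[2pt]
 -2(1+\frac1\ell)\frac{Q_v}{1+v}&-2(1+\mu v)\end{pmatrix},
 \qquad \operatorname{tr}J=a+\mu-n-1,\qquad \det J=-2Q_vL .
\end{equation}
All flows that we construct will satisfy
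\begin{equation}\tag{H}\label{H}
 \lambda<2\qquad\text{and}\qquad a+\sqrt n\,\mu<n-\sqrt n .
\end{equation}

\begin{lemma}\label{types}
Assume \eqref{H}. Then $P_5\in\cS$ is a saddle, $z<v_5<\ell/z$, and $P_7$, $P_9$ are
sinks. The point $P_9$ is a node with distinct eigenvalues. The $(v,\tau)$-components of
its slow eigenvector have the same strict sign, and those of its fast eigenvector have
opposite strict signs.
\end{lemma}

\begin{proof}
The second inequality in \eqref{H} says that $w_5+\sigma_5<1$. Hence
$f(w_5)=-\ell D(P_5)<0$, and $v_5$ lies strictly between two positive roots of $Q$.
By \eqref{GF}, the Jacobian determinant at $P_5$ is $2(1+\frac n\ell)Zf<0$.
The trace in \eqref{J} is negative by \eqref{H}. We have $Q_v<0<L$ at $P_9$ and
$L<0<Q_v$ at $P_7$, so both determinants are positive. At $P_9$ both off-diagonal
entries of $J$ are positive, which gives the remaining claims.
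\end{proof}

\subsection{The critical point at infinity}\label{infinity}
Put $Y=1/Z$. After multiplication by $Y$, the field \eqref{auto} in the variables
$(w,Y)$ is
\[\big(w(1-w)(\lambda-w)Y-(nw-a),\ \ 2Y(1-qY)\big).\]
It has a saddle $P_\infty=(a/n,0)$, with eigenvalues $-n$ and $2$. Let $\Sigma'$ be the
branch of its unstable manifold in $\{Y>0\}$. Near $P_\infty$ this is an analytic graph
$w=w(Y)$. Along it, at a fixed time, \eqref{simode} gives
\[rY_r=2Y\,\frac{1-qY}{1-(1-w)^2Y}.\]
Hence $w$ and $Y/r^2$ are analytic functions of $r^2$, and $Y/r^2>0$. The corresponding
flow is therefore analytic near $\bx=0$, with positive density.

\begin{lemma}\label{inner}
Assume \eqref{H}. Then $\Sigma'$ lies in $\{a/n<w<b,\ D<0\}$ and converges to $P_9$
along the slow direction.
\end{lemma}

\begin{proof}
By \eqref{muz}, $a/n<b$. The trajectory starts in $\{a/n<w<b,\ Z>q(w)\}$. For $w<b$ we have
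$f>0$, $L>0$ and $q_w<0$. Thus $D<0$ in this region. The region is forward invariant:
by \eqref{GF}, $G>0$ on $w=a/n$, $G<0$ on $w=b$, and $F-q_wG=-q_wfL>0$ on $Z=q$.
Since $Z$ decreases in it, $\Sigma'$ converges to the only critical point in its
closure, namely $P_9$. It does so with $v<z$ and $\tau<0$, hence along the slow
direction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flows that are continuous after collapse}\label{cont}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we assume \eqref{H}, and we set
\[\cI=\{M\in\RR:\ \Sigma_M\text{ converges to }P_9\}.\]

\begin{proposition}\label{structure}
A forward flow with data $(c_0,M)$ exists if and only if $M\in\cI$. It is unique, and it
follows $\Sigma_M$ for $0<x<x_0$ and $\Sigma'$ for $x>x_0$, for some $x_0>0$. It is
locally Lipschitz, and it is analytic off the surface $x=x_0$.
\end{proposition}

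\begin{proof}
Let $M\in\cI$. Both $\Sigma_M$ and $\Sigma'$ approach $P_9$ exponentially fast, in
directions transversal to $\{D=0\}$. Along both, $|F|+|G|=O(|D|)$ near $P_9$, and
$\log x$, whose derivative along the trajectory is $D/\lambda$, has a finite limit.
Parametrize $\Sigma_M$ so that $\sigma/x\to\lambda c_0$ as $x\to0$, and $\Sigma'$ so that
the two limits agree. This gives a locally Lipschitz solution of \eqref{riem} on
$0<x<\infty$. By Sections \ref{origin} and \ref{infinity} it defines a forward flow.
(A locally Lipschitz isentropic solution of \eqref{mass}--\eqref{mom} also satisfies
\eqref{energy}.)

Conversely, take any forward flow. By Lemma \ref{weak}(b),(d), the set of $x>0$ with
$D=0$ is compact and non-empty, and on it the state is $P_7$ or $P_9$. A bounded gap in
this set would give a non-constant trajectory tending to a sink in both time directions,
which is impossible. So the set is an interval, and by Lemma \ref{weak}(c) it is a single
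point $x_0$. For $x>x_0$ the flow follows a trajectory issuing from $P_\infty$, that is,
$\Sigma'$. Hence the state at $x_0$ is $P_9$, and $M\in\cI$.
\end{proof}

\begin{lemma}\label{trap}
\begin{itemize}
\item[(a)] If $M\in\cI$, then $w<w_5$ on $\Sigma_M$. The set $\cI$ is an interval.
\item[(b)] Every trajectory that meets $\Omega=\cS\cap\{b<w<w_5,\ B>0\}$ stays in $\Omega$
and converges to $P_9$.
\item[(c)] If $\Sigma_0$ meets $\{w=b\}$ within $\cS$, then $0$ is interior to $\cI$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{simode},
\begin{equation}\label{coop}
 \dot L=(1+\tfrac n\ell)\big[(1-w)B-\ell ZL\big],\qquad
 \dot B=(2-\lambda)\ell ZL+\big[(\lambda-2w)(1-w)-2Z\big]B .
\end{equation}
The off-diagonal coefficients are positive in $\cS$. So, within $\cS$, the sets
$\{L>0,\,B>0\}$ and $\{L<0,\,B<0\}$ are forward invariant.

(a) At a first point of $\Sigma_M$ with $L=0$ we have $\dot L\le0$, and so $B<0$, because
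the point is not $P_5$. Then $L<0$ from there on, and $M\notin\cI$.

Now let $M_1<M<M_2$ with $M_1,M_2\in\cI$. In the $(w,\sigma)$-plane, $\Sigma_{M_1}$ and
$\Sigma_{M_2}$ bound a Jordan domain that contains $\Sigma_M$. It lies in the convex set
$\cS\cap\{w<w_5\}$, which contains no critical point. Since $P_1$ is a source, the
Poincar\'e--Bendixson theorem gives $M\in\cI$.

(b) We have $v'>0$ on $\cS\cap\{v=z\}$. Also, $\dot D>0$ on $\{D=0,\ b<w\le w_5\}$ by
\eqref{onsonic}. So the bounded set $\Omega$ is forward invariant. By the
Poincar\'e--Bendixson theorem, a trajectory in $\Omega$ converges to $P_9$ unless a stable
separatrix of $P_5$ lies in $\overline\Omega$. But by \eqref{coop}, the
$(L,B)$-components of the stable eigenvector at $P_5$ have opposite strict signs.

(c) By \eqref{vertical}, $B=\ell(1-\mu)Z+o(Z)>0$ on $\Sigma_0$ near $P_1$. So $L,B>0$ on
all of $\Sigma_0$, and $\Sigma_0$ enters the open set $\Omega$. The same is then true of
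$\Sigma_M$ for small $|M|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The range of $\lambda$ in terms of $n$ and $\gamma$}\label{range}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Until Section \ref{proof_range} we assume that $Q$ has positive roots, but we do not
assume \eqref{H}. We fix $\gamma$ and use $z$ as the parameter in place of $\lambda$.

\subsection{A shooting problem on the unit square}
Put $y=v/z$, so that $P_9$ is the point $(y,s)=(1,1)$ for every $z$. In the square
$0<y,s<1$ both $y$ and $s$ increase along \eqref{vs}. Trajectories there are the graphs
of solutions of
\begin{equation}\label{Phi}
 \frac{ds}{dy}=\Phi(y,s;z):=\frac{2s}{y}\,\frac{\cA}{\cB},
\end{equation}
where
\[\cA=\tau(1+\mu v)+(s+\tfrac1\ell)wR,\qquad \cB=\tau\Lambda+sR,\qquad
R=\frac Qv=\frac{\nu(1-y)(1-\zeta v)}{y}.\]
Each trajectory leaves the square in one of three ways. It crosses the \emph{top}
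$\{s=1,\ y<1\}$, it crosses the \emph{side} $\{y=1,\ s<1\}$, or it converges to the
\emph{corner} $P_9$. The first two exits are transversal, so they persist under small
changes of $z$. By \eqref{vertical}, $\Sigma_0$ starts from $(0,0)$ with slope
\begin{equation}\label{slope}
 \frac\lambda\nu=\frac{(1+z)(1+\zeta)}{m}+\zeta ,
\end{equation}
which is strictly increasing in $z$.

\begin{lemma}\label{compare}
At most one trajectory exits at the corner. Let $g\in C^1(0,1)$ satisfy $0<g<1$ and
$g(1-)=1$.
\begin{itemize}
\item[(a)] If $g_y<\Phi(y,g)$ on $(0,1)$, every trajectory through a point on or above
the graph of $g$ exits at the top.
\item[(b)] If $g_y>\Phi(y,g)$ on $(0,1)$, every trajectory through a point on or below
the graph of $g$ exits at the side.
\end{itemize}
\end{lemma}

\begin{proof}
Near the corner, $\cA$ and $\cB$ are both comparable to $\tau+R$. Hence $\tau/(1-y)$ stays
between two positive constants along a trajectory that converges to the corner. Since
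$Q_v(z)\le0$, the matrix \eqref{J} has distinct real eigenvalues. The smaller one is
negative, and it is the only one with an eigenvector in the open quadrant
$\{v<z,\ \tau>0\}$. So the trajectory is one particular branch of the strong stable
manifold of $P_9$.

In case (a) the trajectory stays strictly above the graph afterwards, so it cannot exit
at the side. If it exited at the corner, so would all trajectories between it and the
graph, which is impossible. Case (b) is proved in the same way.
\end{proof}

\subsection{Barriers}
Along a graph $s=g(y)$, the difference $\Phi-g_y$ has the sign of
\[\Delta_g=2\cA-\frac{yg_y}{g}\,\cB .\]
In computing $\Delta_g$ we use $\mu=\nu\zeta$ and $w/\ell=\zeta y/(1+v)$. For $n=3$ we
define $z_-$, $z_+$ and $z_1$ as the positive solutions of
\begin{equation}\label{zs}
 2z+z^2+\zeta(1+z)(3+z)=1,\qquad 2z+3\zeta+z\zeta=1,\qquad z+3\zeta+z\zeta=1,
\end{equation}
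respectively, with $\zeta=z/\ell$. Clearly $z_-<z_+<z_1<\sqrt\ell$.

\begin{lemma}\label{barriers}
\begin{itemize}
\item[(a)] A trajectory that does not exit at the side satisfies $s>y^2$ in the square.
\item[(b)] If $\lambda>\nu$, then $\Sigma_0$ exits at the top. This covers all $z$ when
$n=2$, and all $z>z_1$ when $n=3$.
\item[(c)] If $n=3$ and $z<z_-$, then $\Sigma_0$ exits at the side.
\item[(d)] If $n=3$ and $z-z_+$ is positive and small, then $\Sigma_0$ exits at the top.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $g=y^2$,
\[\Delta_g=-2\nu(1-y)\Big[\zeta(1+y)+\frac{1-\zeta v}{1+v}\,(y-\zeta)\Big].\]
This is negative because $0<\frac{1-\zeta v}{1+v}<1$. Apply Lemma \ref{compare}(b).

(b) Suppose first that $\zeta\le1$. For $g=y$,
\[\Delta_g=\frac{1-y}{1+v}\Big[\lambda-\nu+v\big(1+\nu(1-\zeta)(1+2\zeta)\big)\Big]>0 .\]
As $\Sigma_0$ starts above this line, Lemma \ref{compare}(a) applies.
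If $\zeta>1$, then $\ell<z$ and $Q(\ell)>0$. For $g=\zeta y=v/\ell$,
\[\Delta_g=1-\frac v\ell+\frac{v\,Q(\ell)}{\ell^2}>0\qquad\text{for }0<v\le\ell .\]
By \eqref{slope}, $\Sigma_0$ starts above this line, so it reaches $s=1$ at some
$y\le1/\zeta<1$. The last sentence of (b) follows from \eqref{slope}.

(c) We use Jenssen's barrier \cite[Section 7.1]{j}, the parabola $w=\beta Z$ through
$P_9$. Here $\beta=z(1+z)$, and the parabola is the graph of $g=y(1+v)/(1+z)$. Along it,
$G-\beta F=w\psi(w)$, where
\[\psi(w)=(1-w)(\lambda-w)-2q(w)+\frac{a-(n-2)w}{\beta}.\]
This is a concave quadratic with $\psi(b)=0$ and $\psi(0)=\frac{\nu}{1+z}-\lambda$. The
condition $z<z_-$ is equivalent to $\psi(0)>0$. Under it, $\psi>0$ on $[0,b)$, which means
that $g_y>\Phi$, and $\Sigma_0$ starts below the graph. Apply Lemma \ref{compare}(b).

(d) For $g=(2-z)y/(2-v)$ we have $\tau=2(1-y)/(2-v)$ and $yg_y/g=2/(2-v)$. This gives
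\[\Delta_g=\frac{2\nu(1-y)}{(2-v)^2(1+v)}\Big[(2z+3\zeta+z\zeta-1)+v\chi(v)\Big],\]
where
\[\chi(v)=(2-z-4\zeta)(1+\zeta)-(3+2\zeta-4\zeta^2)v-\zeta(z+\zeta)v^2 .\]
At $z=z_+$ we have $z<\frac12$ and $\zeta<\frac13$. So $\chi$ is decreasing for $v\ge0$,
and \eqref{zs} gives
\[\chi(z)=\zeta\,(4-z-4\zeta+4z\zeta-z^3-z^2\zeta)>0 .\]
Hence $\Delta_g>0$ on $(0,1)$ when $z$ is slightly larger than $z_+$. Moreover, $z>z_+$ is
equivalent to $\lambda/\nu>1-z/2=g_y(0)$. So $\Sigma_0$ starts above the graph, and
Lemma \ref{compare}(a) applies.
\end{proof}

\subsection{Monotonicity in $\lambda$}
The next lemma says that \eqref{Phi} is a family of rotated fields, in the sense of Duff
\cite{duff}, on the part of the square singled out by Lemma \ref{barriers}(a).

\begin{lemma}\label{monotone}
Let $n=3$ and $z\le z_1$. Then $\partial_z\Phi>0$ for $0<y<1$ and $y^2\le s<1$.
\end{lemma}

\begin{proof}
Put
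\[\eta=\frac{1-z\zeta}{(1+z)(1+\zeta)}=1-b-\frac{\zeta}{1+\zeta},\qquad
\delta=\frac{2\zeta v}{1-\zeta v}.\]
The hypothesis $z+3\zeta+z\zeta\le1$ implies
\begin{equation}\label{small}
 \mu(1+z)=\frac{2\zeta}{1+\zeta}<\frac12,\qquad 3\zeta\le1-\zeta v,\qquad
 \eta\ge\frac12,\qquad \frac1\zeta\ge\frac{3+z}{1-z}>3+4z .
\end{equation}
Let $\cD=z\partial_z$, with $y$, $s$ and $\ell$ held fixed. Then
\[\cD v=v,\qquad \cD w=w(1-w),\qquad \cD\mu=\eta\mu,\qquad \cD R=-(1-\eta+\delta)R,\]
and therefore
\begin{align*}
 \cD\cA&=\tau\mu v(1+\eta)+(s+\tfrac1\ell)wR(\eta-w-\delta),\\
 \cD\cB&=\tau\mu\big(\eta+(1+\eta)v\big)-sR(1-\eta+\delta).
\end{align*}
We collect the terms in $R^2$, $\tau R$ and $\tau^2$, and use $w\Lambda=w+\mu v$. The
result is
\begin{equation}\label{E}
\begin{split}
 \frac{\cB\,\cD\cA-\cA\,\cD\cB}{(1-w)\tau R}
 ={}&s(s+\tfrac1\ell)w\frac R\tau+s(1-\eta+\delta+w+2\mu v)
 -\zeta y(w+2\mu v+\delta\Lambda)\\
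 &+\Big[\zeta y\eta-\mu(\eta-\mu v)(1+v)\frac\tau R\Big].
\end{split}
\end{equation}
We bound the four terms on the right in turn. Since $s\ge y^2$,
\[\frac R\tau\ge\frac{\nu(1-\zeta v)}{y(1+y)}\ge\frac\eta y .\]
So the first term is at least $y^2\zeta\eta/(1+z)$. The second is at least
$y^2(b+\frac{\zeta}{1+\zeta})$. By \eqref{small}, the third is
\[-y^2\zeta z\Big(1-w+2\mu+\frac{2\zeta\Lambda}{1-\zeta v}\Big)\ge-3y^2\zeta z .\]
The fourth is at least
\[\zeta\eta y\Big(1-\frac{(1+y)(1+v)}{1-\zeta v}\Big)
=-y^2\zeta\eta\,\frac{1+z+v+z\zeta}{1-\zeta v}
\ge-y^2\Big(\frac{\zeta}{1+\zeta}+\zeta b\Big).\]
Adding these bounds and using \eqref{small} again, we find that \eqref{E} is at least
\[y^2b\zeta\Big(\frac1\zeta+\frac\eta z-4-3z\Big)
>y^2b\zeta\Big(z+\frac1{2z}-1\Big)>0 .\qedhere\]
\end{proof}

\begin{proposition}\label{threshold}
Let $n=3$. There is exactly one $z_*$ for which $\Sigma_0$ exits at the corner.
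For $z<z_*$ it exits at the side, and for $z_*<z\le\sqrt\ell$ at the top. We have
$z_-\le z_*\le z_+$, and
\[\lambda_*:=1+\frac{2z_*}{(1+z_*)(\ell+z_*)}\]
satisfies \eqref{bounds}.
\end{proposition}

\begin{proof}
Let $z<\tilde z$, and suppose that $\Sigma_0(z)$ does not exit at the side. We claim that
$\Sigma_0(\tilde z)$ exits at the top. By Lemma \ref{barriers}(b) we may assume
$\tilde z\le z_1$. Write $\Sigma_0(z)$ as a graph $s=g(y)$, $0<y<y_0$, with
$g(y_0-)=1$. Lemma \ref{barriers}(a) gives $g>y^2$, so by Lemma \ref{monotone}
\[g_y=\Phi(y,g;z)<\Phi(y,g;\tilde z).\]
By \eqref{slope}, $\Sigma_0(\tilde z)$ starts above this graph, and so it stays above it.
The claim follows at once if $y_0<1$, and from Lemma \ref{compare}(a) if $y_0=1$.

Let $z_*$ be the infimum of those $z$ for which $\Sigma_0$ does not exit at the side.
By Lemma \ref{barriers}(c),(d), $z_-\le z_*\le z_+$. By the claim, the exit is at the top
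for all $z>z_*$. Top and side exits are open conditions, so at $z_*$ the exit is at the
corner.

By \eqref{muz}, the inequality $3a+4\mu<2$ is equivalent to $2z+3\zeta<1+z\zeta$, and this
holds at $z_+$. The inequality $5a+4\mu>2$ is equivalent to $4z+3\zeta>1+z\zeta$. At $z_-$
this reduces to $z+5\zeta+z\zeta<2$, which follows from \eqref{zs}. Hence
$\frac{2}{5\ell+4}<\lambda_*-1<\frac{2}{3\ell+4}$, which is \eqref{bounds}.
\end{proof}

For later use we note that, for $n=3$ and $\lambda\le\lambda_*$,
\begin{equation}\label{apriori}
 z<\tfrac12,\qquad \mu<\frac{2}{3\ell+4},\qquad a+2\mu<1 .
\end{equation}
In particular, \eqref{H} holds.

\subsection{Proof of Theorem \ref{thm_range}}\label{proof_range}
By Lemma \ref{reversal}, a shock-free blowup flow yields one forward flow with $M\ge0$
and one with $M\le0$. By Lemma \ref{weak}, each of them follows $\Sigma_M$ up to a point
of $\{s=1\}$ at which $Q=0$.

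If $Q$ has no positive root, this is impossible for $M\ge0$, because $\Sigma_M$ then lies
in $\{v>0\}$ and $Q(0)\ne0$. So let $Q$ have positive roots. For $M<0$, the trajectory
$\Sigma_M$ can reach a root only after entering the square through $y=0$, above
$\Sigma_0$. If $\Sigma_0$ exits at the top or at the corner, $\Sigma_M$ then exits at the
top, by Lemma \ref{compare}, and there $Q>0$. Thus a top exit of $\Sigma_0$ excludes all
$M\le0$, and a corner exit excludes all $M<0$.

Part (i) now follows from Lemma \ref{barriers}(b). For $n=3$, non-existence when
$\lambda>\lambda_*$ follows from Proposition \ref{threshold}.

Let $n=3$ and $\lambda\le\lambda_*$. By Lemma \ref{reversal} and Proposition
\ref{structure}, the flows are locally Lipschitz and are parametrized by $c_0>0$ and
$M\in\mathcal M:=\cI\cap(-\cI)$. This set is an interval by Lemma \ref{trap}(a). For
$\lambda<\lambda_*$ it contains a neighborhood of $0$, by Lemma \ref{trap}(c). For
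$\lambda=\lambda_*$ we have $0\in\cI\subset[0,\infty)$, so $\mathcal M=\{0\}$.

Finally, continuity and scaling give
\begin{equation}\label{size}
 |u|+c\lesssim(r+|t|^{1/\lambda})^{-\mu},\qquad
 \rho\lesssim(r+|t|^{1/\lambda})^{-a}.
\end{equation}
Since $a+2\mu<3$, mass, momentum and energy are locally finite at each time, and the
fluxes are locally integrable in space-time. Cutting off a test function on the set
$\{r+|t|^{1/\lambda}\lesssim\varepsilon\}$ changes the weak forms of
\eqref{mass}--\eqref{energy} by $O(\varepsilon^{3-a-2\mu})$. So they hold across the
origin. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity away from the point of collapse}\label{reg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Assume \eqref{H}, and let $-e$ and $-ke$, with $e>0$ and $k>1$, be the eigenvalues of
\eqref{auto} at $P_9$. The role of $k$ as a regularity threshold is well known
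\cite{mrrs,biasi,crs}. By the Poincar\'e--Dulac theorem \cite[Chapter 5]{arn}, there are
analytic coordinates centered at $P_9$ in which
\[\dot\xi_1=-e\xi_1,\qquad \dot\xi_2=-e(k\xi_2+\alpha\xi_1^k),\]
with $\alpha=0$ unless $k$ is an integer. Apart from the two fast trajectories on
$\{\xi_1=0\}$, every trajectory near $P_9$ has the form
\begin{equation}\label{nf}
 \xi_2=C|\xi_1|^k+\alpha\,\xi_1^k\log|\xi_1| ,\qquad \xi_1>0\ \text{ or }\ \xi_1<0 .
\end{equation}

\begin{lemma}\label{smooth}
Assume \eqref{H}, and let $j\ge1$ be an integer.
\begin{itemize}
\item[(a)] If $M\in\cI$, $\Sigma_M$ is not a fast trajectory, and $j<k$, then the forward
flow is $C^j$. It is analytic if $\Sigma_M$ and $\Sigma'$ both lie on $\{\xi_2=0\}$ near
$P_9$.
\item[(b)] If $j\ge k$, at most one value of $M$ gives a $C^j$ forward flow.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{types}, $\partial D/\partial\xi_1\ne0$ at $P_9$. So $\Sigma_M$ and
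$\Sigma'$ lie on opposite sides of $\{\xi_1=0\}$, and together they form a graph
$\xi_2=\phi(\xi_1)$. By \eqref{nf}, $\phi\in C^j$ and $\phi/\xi_1\in C^{j-1}$. Therefore
$d\log x/d\xi_1=-D/(\lambda e\xi_1)$ is $C^{j-1}$ and non-zero. Hence $\xi_1$ and $\xi_2$
are $C^j$ functions of $x$. They are analytic if $\phi\equiv0$.

(b) Along $\Sigma'$, the derivative $d\xi_1/dx$ has a non-zero limit at $x_0$. So a $C^j$
flow gives a $C^j$ graph $\xi_2=\phi(\xi_1)$. If $k$ is not an integer, this forces $C=0$
on both sides. If $k$ is an integer, it forces $\alpha=0$ and $\phi=C\xi_1^k$ with a
single constant $C$. In both cases $\Sigma'$ determines $\Sigma_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
For $n=3$ we have, at $P_9$, $Q_v=-\nu(1-z\zeta)$ and $L=\frac\nu2(1-3\zeta^2)$. So
\eqref{J} gives
\begin{equation}\label{k}
 \frac{(k+1)^2}{k}=\frac{(2+z+\zeta+2z\zeta)^2}{(1-z\zeta)(1-3\zeta^2)} .
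\end{equation}
Thus $k$ is strictly increasing in $z$.

(i) If $\Sigma_M$ is fast, it exits at the corner, and its neighbors on one side exit at
the top. So $M$ is not interior to $\cI$. Now apply Lemma \ref{smooth}(a) to $M$ and $-M$.

(ii) If the flow is $C^j$, Lemma \ref{smooth}(b) gives $M=-M$.

(iii) At $z_+$ we have $z=\frac{1-3\zeta}{2+\zeta}$ with $0<\zeta<\frac13$, and the
right-hand side of \eqref{k} equals
\[\frac{(5+3\zeta-5\zeta^2)^2}{(2+\zeta)(2+3\zeta^2)(1-3\zeta^2)}.\]
This is less than $\frac{49}6$ if and only if
\[46-82\zeta-48\zeta^2+33\zeta^3-1032\zeta^4-441\zeta^5>0 .\]
The polynomial is strictly decreasing on $[0,\frac13]$ and vanishes at $\frac13$. Hence
$k<6$. At $z_-$, \eqref{zs} gives
\[3(z+\zeta+2z\zeta)-1=z(1-z)+z\zeta(2-z)>0 .\]
So the right-hand side of \eqref{k} exceeds $\frac{49}9>\frac{16}3$, and $k>3$. As
$\gamma\to\infty$ we have $z_-\to0$ and $z_-/\ell\to\frac13$, so the value of $k$ at $z_-$
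tends to $6$. Since $z_*\ge z_-$, this proves (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness through collapse}\label{uniq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the relative energy method of Dafermos and DiPerna \cite{daf,dip}, localized as in
\cite{wie}. As for rarefaction waves \cite{fk}, only a one-sided bound on the velocity
gradient is needed. Here that bound is of order $1/t$, which is not integrable, so the
size of the constant matters.

\subsection{A one-sided bound}
\begin{lemma}\label{oneside}
Let $n=3$ and $\lambda\le\lambda_*$. Every forward flow satisfies, almost everywhere,
\[\lambda t\,u_r\ge-1,\qquad \lambda t\,\frac ur\ge-1,\qquad
\lambda t\dv\bu\ge-\ell .\]
\end{lemma}

\begin{proof}
Put $\theta=\mu(1+v)$, and
\[P=\frac{Q}{1+v}=a-(2-\theta)w,\qquad \Pi=\frac P\tau,\qquad \Pi_0=\frac{\ell}{\ell+1}.\]
By \eqref{simode}, $rw_r=-G/D=a-3w-\Pi$. Hence
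\begin{equation}\label{grad}
 \lambda t\,u_r=-s\Pi-\mu v,\qquad \lambda t\,\frac ur=w,\qquad
 \lambda t\dv\bu=a-\Pi .
\end{equation}
We claim that $\Pi<\Pi_0$ on $\Sigma_M$ for every $M\in\cI$. From \eqref{vs},
\[\Pi'=s\Pi\big(\theta+2(1+\theta)w\big)+2s(s+\tfrac1\ell)\Pi^2
-(2-2w-\theta)(1+\theta)w .\]
We show that $\Pi'>0$ at all points of $\cS\cap\{w<b\}$ where $\Pi=\Pi_0$.

If $w\le0$, then $0<\theta\le\mu<2-2\Pi_0$ by \eqref{apriori}, and so
\[\Pi'>(1+\theta)|w|\,(2-\theta-2\Pi_0)\ge0 .\]
If $0<w<b$, we use $a<\frac23\Pi_0$, which follows from \eqref{apriori}. It gives
$(2-\theta)w=a-\tau\Pi_0<(s-\frac13)\Pi_0$. Also $(s+\frac1\ell)\Pi_0\ge s$. Therefore
\[\frac{\Pi'}{\Pi_0}>s\theta+2s^2-(1+\theta)(s-\tfrac13)>2s^2-s+\tfrac13>0 .\]
So the inequality $\Pi\ge\Pi_0$ persists along trajectories in $\cS\cap\{w<b\}$. In the
square we have $0<P<a$, and the inequality reads $s\ge g:=1-P/\Pi_0$. By Lemma
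\ref{compare}(a) it leads to an exit at the top. This proves the claim where $w<b$.
Where $w\ge b$ we have $Q\le0$ by Lemma \ref{trap}(a), so $\Pi\le0$. On $\Sigma'$ we have
$\Pi<0$ by Lemma \ref{inner}.

We now return to \eqref{grad}. The third bound holds because $\Pi_0<\ell$. If $w<0$, then
$|w|<P<\Pi_0<1$, which gives the second. If $v<z$, then
$s\Pi+\mu v<\Pi_0+\mu z<1$ by \eqref{apriori}. If $v\ge z$, then
$s\Pi+\mu v<\mu v_5=a\lambda/(3-a)<1$. This gives the first.
\end{proof}

\subsection{Proof of Theorem \ref{thm_uniq}}
Let $(\rho,\bu,p)$ be the admissible weak solution. Let $(\bar\rho,\bar\bu,\bar p)$ be a
locally Lipschitz isentropic solution with $\bar\rho>0$ and sound speed $\bar c$. Define
\[\varpi=p-\bar p-\bar c^2(\rho-\bar\rho),\qquad
\cE=\tfrac12\rho|\bu-\bar\bu|^2+\tfrac\ell2\varpi .\]
Since $p\ge A\rho^\gamma$, convexity gives $\varpi\gtrsim\bar c^2(\rho-\bar\rho)^2/\rho$ if
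$\frac12\le\rho/\bar\rho\le2$, and $\varpi\gtrsim\bar c^2|\rho-\bar\rho|$ otherwise, with
constants depending only on $\gamma$. Thus $\cE\ge0$, with equality only where the two
states agree, and
\begin{equation}\label{flux}
 \mathbf F:=\cE\bu+(p-\bar p)(\bu-\bar\bu)\qquad\text{satisfies}\qquad
 |\mathbf F|\lesssim(|\bu|+|\bar\bu|+\bar c)\,\cE .
\end{equation}
We can write
\[\cE=\big(\tfrac12\rho|\bu|^2+\tfrac\ell2p\big)-\rho\bu\cdot\bar\bu
+\tfrac12\rho\big(|\bar\bu|^2-\ell\bar c^2\big)+\bar p .\]
Given a test function $\varphi\ge0$, we test the energy inequality with $\varphi$,
\eqref{mom} with $-\varphi\bar\bu$, and \eqref{mass} with
$\frac12\varphi(|\bar\bu|^2-\ell\bar c^2)$. Adding, and using the equations for the barred
solution, gives the usual inequality
\begin{equation}\label{relen}
 \cE_t+\dv\mathbf F\le-\rho\,(\bu-\bar\bu)\otimes(\bu-\bar\bu):\nabla\bar\bu
 -\varpi\dv\bar\bu
\end{equation}
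in the sense of distributions, initial data included.

Suppose first that $t_0=0$. As barred solution we take the shock-free flow at time $t+h$,
where $0<h<1$, and we denote the relative energy by $\cE_h$. The matrix $\nabla\bar\bu$ is
symmetric, with eigenvalues $\bar u_r$ and $\bar u/r$. By Lemma \ref{oneside}, the
right-hand side of \eqref{relen} is at most $\frac{2}{\lambda(t+h)}\cE_h$.

By \eqref{flux} and \eqref{size} there is a constant $K$, independent of $h$, such that
$|\mathbf F|\le K\cE_h$ for $r\ge R_0$. Fix $R_1\ge R_0$. Let
$\varphi=\varphi_0(r+K(t-T))$, where $\varphi_0$ is smooth and non-increasing, equals $1$ on
$(-\infty,R_1]$, and vanishes on $[R_1+1,\infty)$. Then
$\varphi_t\cE_h+\nabla\varphi\cdot\mathbf F\le0$. Gronwall's inequality gives, for almost
every $t$,
\begin{equation}\label{gron}
 \int\varphi\,\cE_h(t)\,d\bx\le\Big(1+\frac th\Big)^{2/\lambda}\int\varphi\,\cE_h(0)\,d\bx .
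\end{equation}
The quantity $\cE_h(0)$ compares the shock-free flow at times $0$ and $h$. Its profiles
are Lipschitz functions of $x$ on $[0,1]$. Together with \eqref{size}, this gives
\[\cE_h(0)\lesssim r^{-a-2\mu}\min\{1,h/r^\lambda\}^2\le r^{-a-2\mu}(h/r^\lambda)^\beta
\qquad\text{for }0\le\beta\le2 .\]
Since $\lambda>1$ and $a+2\mu<1$, we can choose $\beta$ with
\[\frac2\lambda<\beta<\min\Big\{2,\ \frac{3-a-2\mu}{\lambda}\Big\}.\]
The right-hand side of \eqref{gron} is then $O(h^{\beta-2/\lambda})$, which tends to $0$
with $h$. By Fatou's lemma the two solutions agree for $r\le R_1$, and $R_1$ is
arbitrary.

Now let $t_0<0$. For each $t_1<0$, the shock-free flow is locally Lipschitz on
$[t_0,t_1]\times\RR^3$. So \eqref{relen} and Gronwall's inequality, with no time shift,
show that the two solutions agree for $t<0$. By \eqref{size}, the conserved densities of
the shock-free flow are continuous in $L^1_{\rm loc}$ up to $t=0$. Hence $(\rho,\bu,p)$ is
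an admissible weak solution on $[0,T)\times\RR^3$ with the data \eqref{data}, and the first
case applies. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An analytic implosion without a reflected shock}\label{four}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We prove Theorem \ref{thm_4d} by perturbing an explicit trajectory of the limit problem
$\gamma=\infty$.

\subsection{An explicit trajectory}
Let $n=4$ and $W=w/\ell$. The system \eqref{auto} becomes
\begin{equation}\label{WZ}
\begin{aligned}
 \dot W&=\hat G:=W(1-\ell W)(\lambda-\ell W)-(4W-\mu)Z,\\
 \dot Z&=\hat F:=2Z\big[(1-\ell W)(\lambda-\ell W)-W(3-3\ell W-\mu)-Z\big],
\end{aligned}
\end{equation}
which is regular at $\ell=0$. For $(\lambda,\ell)=(\frac32,0)$, substitution shows that
\begin{equation}\label{curve}
 W=\frac{9-\vartheta^2}{40},\qquad
 Z=\frac{(3-\vartheta)^2(3+\vartheta)}{16(2-\vartheta)},\qquad
 \dot\vartheta=\frac{(9-\vartheta^2)(1-\vartheta)}{8},\qquad -3<\vartheta<2,
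\end{equation}
solves \eqref{WZ}. Along this curve $dZ/d\vartheta>0$. The curve leaves the origin at
$\vartheta=-3$, with $W/\sigma\to0$, and it tends to $P_\infty$ as $\vartheta\to2$. At
$\vartheta=1$ it passes through the node $P_9=(\frac15,1)$. The eigenvalue there along the
curve is $-1$, and the other eigenvalue is $-\frac72$.

So $k=\frac72$ is not an integer. For nearby parameters the node can therefore be
linearized analytically, with analytic dependence on $(\lambda,\ell)$ \cite{arn}. Let
$\Gamma$ be its analytic slow curve $\{\xi_2=0\}$. Fix $Z_0>1$ close to $1$, and let
$d(\lambda,\ell)$ be the difference between the values of $W$ on $\Gamma$ and on $\Sigma'$
at $Z=Z_0$. Then $d$ is $C^1$, and $d(\frac32,0)=0$ by \eqref{curve}.

\begin{lemma}\label{transv}
$\partial_\lambda d(\frac32,0)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Regard $\Gamma$ and $\Sigma'$ as graphs $W=W(Z)$. Their $\lambda$-derivatives
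then fit together to a single solution $X$ of the variational equation along
\eqref{curve}. This solution is analytic at $\vartheta=1$ and bounded as $\vartheta\to2$.
The variational equation reads
\[(\hat FX)^{\displaystyle\cdot}=(\hat G_W+\hat F_Z)\,\hat FX
+\hat F\hat G_\lambda-\hat G\hat F_\lambda ,\]
where
\[\hat G_W+\hat F_Z=\tfrac92-5W-8Z,\qquad
\hat F\hat G_\lambda-\hat G\hat F_\lambda=2Z(Z-1)(4W^2-Z).\]
On $1<\vartheta<2$ it has the integrating factor
\[\omega=(2-\vartheta)^4(\vartheta-1)^{-9/2}(3-\vartheta)^{-3}(3+\vartheta)^{-3/2}.\]
Put $\varepsilon=\vartheta-1$. Along \eqref{curve},
\[Z-1=\frac{\varepsilon(\varepsilon^2+4)}{16(1-\varepsilon)},\qquad
4W^2-Z=-\frac{Z}{25}(\varepsilon^2+3\varepsilon+21).\]
So $\frac{d}{d\varepsilon}(\omega\hat FX)$ is a non-zero constant multiple of
$\varepsilon^{-9/2}(1-\varepsilon)g(\varepsilon)$, where
\[g(\varepsilon)=(1+\tfrac\varepsilon4)^{-1/2}(\varepsilon^2+4)(\varepsilon^2+3\varepsilon+21)
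=\sum_{i\ge0}g_i\varepsilon^i\qquad(|\varepsilon|<4).\]
Near $\varepsilon=0$, the function $\omega\hat FX$ is a series in odd powers of
$\varepsilon^{1/2}$. It is therefore the termwise primitive, with no constant added. It tends
to $0$ as $\varepsilon\to1$, because $\hat F=O((2-\vartheta)^{-2})$. Consequently
\begin{equation}\label{sum}
 \sum_{i\ge0}\frac{g_i}{(i-\frac72)(i-\frac52)}=0 .
\end{equation}
But $g_0=84$, $g_1=\frac32$, $g_2=\frac{815}{32}$ and $g_3=-\frac{65}{256}$. So the first
four terms in \eqref{sum} are positive, and the first equals $\frac{48}5$. Majorizing
$(1+\frac\varepsilon4)^{-1/2}$ by $(1-\frac\varepsilon4)^{-1/2}$ gives $\sum_{i\ge4}|g_i|<3$.
The remaining terms therefore add up to less than $4$ in absolute value. This contradicts
\eqref{sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_4d}}
By Lemma \ref{transv} and the implicit function theorem, for each small $\ell>0$ there is
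an exponent $\lambda(\ell)$ for which $\Sigma'$ lies on $\Gamma$, and
$\lambda(\ell)\to\frac32$ as $\ell\to0$. For small $\ell$, \eqref{H} holds and $3<k<4$.

The other half of $\Gamma$ lies in $\cS$ near $P_9$. Followed backward, it stays close to
the part $\vartheta<1$ of \eqref{curve}, on which $Z<1$. Written for $U/\ell=W/\sigma$,
equation \eqref{U} is regular at $\sigma=0$ uniformly as $\ell\to0$. Hence this half of
$\Gamma$ is a trajectory $\Sigma_M$, with $M\in\cI$ and $M/\ell\to0$ as $\ell\to0$. By Lemma
\ref{smooth}(a), the forward flow with Mach number $M$ is analytic.

The trajectory $\Sigma_{-M}$ is also close to \eqref{curve}. So it passes near the point
$(W,Z)=(\frac9{40},\frac{27}{32})$, which corresponds to $\vartheta=0$. In the limit
$\ell=0$, the inequalities that define $\Omega$ in Lemma \ref{trap} become
\[\tfrac15<W<\tfrac38,\qquad \tfrac32W<Z<1,\]
and this point satisfies them. So for small $\ell$, the trajectory $\Sigma_{-M}$ converges
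to $P_9$ within $\Omega$, and hence along the slow direction. By Lemma \ref{smooth}(a), the
forward flow with Mach number $-M$ is $C^3$. We use this flow for $t\ge0$, and the time
reversal of the analytic flow for $t\le0$. Lemma \ref{reversal} completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Additional remarks}\label{remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The critical exponent}
The number $\lambda_*$ is not determined by the type of $P_9$. For $\gamma=\frac53$, for
example, \eqref{H} holds and $P_9$ is a node for all $\lambda<3-\sqrt3\approx1.268$,
whereas $\lambda_*<1.147$. We have no closed formula for $\lambda_*$. The bounds
\eqref{bounds} show that $\lambda_*\to\frac32$ as $\gamma\to\infty$, and that $\lambda_*-1$
is comparable to $\gamma-1$ as $\gamma\to1$. At $\lambda=\lambda_*$ the flow is locally
Lipschitz but not $C^1$, since it arrives at $P_9$ along the fast direction and leaves
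along the slow one.

\subsection{On smoothness}
By Theorems \ref{thm_range} and \ref{thm_reg}, a 3-d shock-free blowup flow that is
$C^\infty$ away from the point of collapse must be at rest at $t=0$. We have not decided
whether such a flow exists for exceptional pairs $(\gamma,\lambda)$. The curve
\eqref{curve} shows that the corresponding phase plane connection does occur when $n=4$ and
$\gamma=\infty$. We also leave open whether Theorem \ref{thm_4d} has a 3-d analogue. By
Theorem \ref{thm_range}, no isentropic self-similar implosion, smooth or not, extends to a
shock-free blowup flow if $n=2$, or if $n=3$ and $\lambda\ge\frac{3\gamma}{2\gamma+1}$.

\end{document}
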